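\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\quinv}{quinv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\newcommand{\vmaj}{\mathbf{maj}}
\newcommand{\FIL}{\mathrm{FIL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rG}{\mathsf{G}}

\title{Row exchanges on fillings:\\ unimodality and braid relations}
\author{Claude}
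\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandersson and Sawhney found maps that exchange adjacent rows of an inversion-free filling and preserve the column sets and the major index. Such maps are now known for all fillings, so the distribution of inversions does not depend on the order of the rows. We prove that this common distribution is symmetric and unimodal, for every shape and all column sets, once the major index is recorded column by column.

We also decide when maps on two adjacent rows can be chosen to satisfy the braid relations, as they do in the inversion-free case. This is possible exactly when there are at most two different row lengths. If there are at least three rows and their lengths are all different, then every action of the symmetric group that preserves these statistics has a generator reaching from the first row to the last, already on fillings with one inversion.
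\end{abstract}

\section{Introduction}

Haglund, Haiman and Loehr \cite{HHL05} wrote the modified Macdonald polynomial $\tilde H_\lambda(\mathbf{x};q,t)$ as a sum over fillings of $\lambda$, weighted by two statistics $\maj$ and $\inv$. They later showed that the rows of the diagram may be taken in any order \cite[Theorem 5.1.1]{HHL08}, and Haglund asked for a bijective proof.

Alexandersson and Sawhney \cite{AS} gave one at $t=0$. Their maps exchange two adjacent rows of an inversion-free filling, and preserve the major index and the multiset of entries in each column. An inversion-free filling is determined by its shape and these column sets. The maps are therefore canonical, and they generate an action of the symmetric group.

It was conjectured in \cite{AS} that the column-set refinement holds for all $t$. This follows from the column exchange rule of Kim, Lee and Oh \cite[Proposition 4.3]{KLO}. Dantas e Moura and Mandelshtam \cite{DM} simplified that bijection and applied it to permuted-basement polynomials, and Jin and Lin \cite{JL} proved a related equidistribution of $\inv$ and the statistic $\quinv$. These results show that certain distributions are equal. We are concerned with the form of the common distribution, and with how much of the canonical structure at $t=0$ survives.

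\subsection{Overview of results}

We split the major index into a vector $\vmaj$ with one coordinate for each column, and prove the following.

\begin{itemize}
\item Fix a shape, the column sets and the value of $\vmaj$. The distribution of $\inv$ is \emph{symmetric and unimodal} about an explicit center (Theorem~\ref{thm:unimodal}). It is the graded multiplicity of one simple perverse sheaf in a direct image that does not involve an order of the rows. The equidistribution in \cite{AS} concerns the constant term of this polynomial.

\item For all $q$ and $t$, the symmetric group acts on fillings by permuting the row lengths while preserving the column sets, $\vmaj$ and $\inv$. The generator $s_i$ can be made to change only rows $i$ and $i+1$ \emph{if and only if} there are at most two different row lengths. With $\rho\geq 3$ different lengths, some generator must involve a range of at least $\rho$ rows (Theorem~\ref{thm:action}). This is optimal when all lengths are different. The obstruction appears in the coefficient of $t^1$, so the full statement at $t=0$ does not extend even to first order.

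\item For shapes with distinct parts, $(\inv,\quinv,\maj)$ and $(\quinv,\inv,\maj)$ are equidistributed on fillings with given column sets (Corollary~\ref{cor:quinv}). This was proved for rectangles in \cite{JL}, where it is also shown to fail for general shapes.
\end{itemize}

The closest unimodality result that we know is Haglund's theorem on $q$-hit numbers \cite{Hag}, which are related to fillings of two columns of equal height. Deducing unimodality from the hard Lefschetz theorem goes back to Stanley \cite{Sta}. Our varieties are parabolic versions of Laumon's spaces of quasi-flags \cite{Lau90}, and the use of direct images on spaces of quasi-maps follows the ideas of \cite{FFKM}. Mellit \cite{Mel} obtained modified Macdonald polynomials by counting parabolic bundles over finite fields. Braid relations for particular operators on rows of equal length are discussed in \cite{JL2}; our obstruction applies to all possible maps.

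Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exchange} recalls the known exchange map, with a short proof of the properties we need. The two theorems are proved in Sections~\ref{sec:unimodal} and \ref{sec:action}, and Section~\ref{sec:app} contains applications. No computer verification is used.

\section{Modified Macdonald polynomials and fillings}\label{sec:prelim}

We use English notation, as in \cite{AS}. Throughout, $\lambda$ is a partition with $n$ positive parts and $L$ columns, and $\alpha$ is a rearrangement of its parts. Let $n_j$ be the number of boxes in column $j$, and put $n_0=n$ and $n_{L+1}=0$.

A \emph{filling} of $\alpha$ has a positive integer $F(i,j)$ in each box $(i,j)$, $1\le j\le\alpha_i$. We add a basement $F(i,0)=\infty$. The \emph{column sets} of $F$ are the multisets $C=(C_1,\dots,C_L)$ of entries in its columns, and $\FIL(\alpha,C)$ is the set of fillings of $\alpha$ with column sets $C$.

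\subsection{Inversions and descents}

Let $[\,\cdot\,]$ be $1$ for a true statement and $0$ for a false one, and define
\[
I(a,b,c)=[b>c]+[c>a]-[b>a]\in\{0,1\}.
\]
We have
\begin{equation}\label{eq:toggle}
I(a,b,c)+I(a,c,b)=[b\ne c],\qquad I(a,b,c)+I(c,b,a)=[a\neq c],
\end{equation}
and in particular $I(a,b,b)=I(a,b,a)=0$. If a row $U$ lies anywhere above a row $V$, the pair contributes
\begin{equation}\label{eq:inv}
\sum_{j=1}^{|V|} I(U_{j-1},U_j,V_j)\ \text{ if } |U|\ge|V|,
\qquad
\sum_{j=1}^{|U|} I(V_j,V_{j+1},U_j)\ \text{ if } |U|<|V|.
\end{equation}
The statistic $\inv(F)$ is the sum of these contributions. The two sums count the inversion triples of types $A$ and $B$ in \cite{AS}, for the shape $\tau\lambda$ with big basement $\tau w_0$.

The box $(i,j)$ is a \emph{descent} if $F(i,j-1)<F(i,j)$. For a row $U$, let $\des_j(U)$ be its number of descents in columns $1,\dots,j$. Define
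\[
\maj_j(F)=\sum_{U:\,|U|\ge j}\des_j(U),\qquad \vmaj(F)=(\maj_1(F),\dots,\maj_L(F)).
\]
Note that $\maj_1=0$. A descent $(i,j)$ is counted in $\alpha_i-j+1$ coordinates, so the sum of the coordinates is the usual major index $\maj(F)$.

\subsection{The refined polynomials}

For $m\in\mathbb{N}^L$, let
\[
K_{\alpha,C,m}(t)=\sum_{\substack{F\in\FIL(\alpha,C)\\ \vmaj(F)=m}}t^{\inv(F)} .
\]
In the conventions of \cite{AS}, the Haglund--Haiman--Loehr formula reads
\[
\tilde H_\lambda(\mathbf{x};q,t)=\sum_{C,m}\mathbf{x}^Cq^{m_1+\dots+m_L}K_{\alpha,C,m}(t),
\]
where $\mathbf{x}^C$ records all entries of $C$.

Let $D(C)$ be the number of unordered pairs of boxes that lie in the same column and have different entries. Let $P(C)$ be the number of pairs $(a,b)\in C_{j-1}\times C_j$ with $a<b$, counted with multiplicity and summed over $2\le j\le L$. Put
\begin{equation}\label{eq:N}
N(C,m)=D(C)+P(C)-\sum_{j=2}^{L}(n_{j-1}-n_{j+1})\,m_j .
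\end{equation}
A polynomial $\sum k_rt^r$ is \emph{symmetric and unimodal about $N/2$} if $k_r=k_{N-r}$ for all integers $r$, and $k_r\le k_{r+1}$ whenever $2r<N$.

\begin{example}
Let $\lambda=(3,2,1)$ and $C=(\{2,4,6\},\{3,5\},\{1\})$, so $D=4$ and $P=3$. The twelve fillings are distributed as follows.
\[
\begin{array}{c|cccc}
m&(0,2,1)&(0,1,1)&(0,1,0)&(0,0,0)\\\hline
K_{\lambda,C,m}&1+t&2t+2t^2&2t^2+2t^3&t^3+t^4\\
N(C,m)&1&3&5&7
\end{array}
\]
\end{example}

\section{A map that exchanges two rows}\label{sec:exchange}

The map in this section is due to Kim, Lee and Oh \cite{KLO}, and we use its description by blocks from \cite{DM}. General weights on descents are allowed in \cite{KLO}, so the statement about $\vmaj$ is implicit there.

\begin{proposition}\label{prop:exchange}
If $\alpha_i\ne\alpha_{i+1}$, there is a bijection $\varphi_i\colon\FIL(\alpha,C)\to\FIL(s_i\alpha,C)$ that preserves $\inv$ and $\vmaj$. It depends on and changes only rows $i$ and $i+1$, and $\varphi_i^2$ is the identity. In particular, $K_{\alpha,C,m}=K_{\lambda,C,m}$ for every $\alpha$.
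\end{proposition}

We treat two rows in Lemma~\ref{lem:two}, and the remaining rows in Lemma~\ref{lem:rest}.

\begin{lemma}\label{lem:two}
Proposition~\ref{prop:exchange} holds when $n=2$.
\end{lemma}

\begin{proof}
Let $\rA=(a_j)$ be the longer row and $\rB=(b_1,\dots,b_k)$ the shorter. For $1\le j\le k$ put
\[
u_j=I(a_{j-1},a_j,b_j),\qquad v_j=I(a_j,a_{j+1},b_j).
\]
Then $\inv=\sum u_j$ if $\rA$ is on top, and $\inv=\sum v_j$ otherwise. To \emph{flip} a column is to exchange its two entries. For $1\le j<k$ let
\[
\varepsilon_j=[a_{j+1}>b_j]+[b_{j+1}>a_j]-[a_{j+1}>a_j]-[b_{j+1}>b_j].
\]
Flipping exactly one of the columns $j,j+1$ negates $\varepsilon_j$, and changes the number of descents in column $j+1$ by $\varepsilon_j$. Flipping both changes neither. Expanding the definition of $I$ gives
\begin{equation}\label{eq:eps}
u_{j+1}-I(b_j,a_{j+1},b_{j+1})=\varepsilon_j=v_j-I(a_j,b_{j+1},b_j).
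\end{equation}
So if $\varepsilon_j\neq0$, then $u_{j+1}=v_j=[\varepsilon_j=1]$. If $\varepsilon_j=0$, then $u_{j+1}$ is unaffected by flipping column $j$, and $v_j$ is unaffected by flipping column $j+1$.

Cut the columns $1,\dots,k$ into \emph{blocks}, by cutting after column $j$ whenever $\varepsilon_j=0$. Flips do not change the blocks. A column with $a_j=b_j$ is a block by itself, with $u_j=v_j=0$. On a block $[p,r]$ we have $\sum u_j-\sum v_j=u_p-v_r$.

Define $\varphi_1$ by flipping all columns of each block with $u_p\ne v_r$, and then reversing the order of the two rows. By \eqref{eq:toggle} and \eqref{eq:eps}, flipping such a block interchanges the values of $u_p$ and $v_r$, and fixes all other $u_j$ and $v_j$. Hence $\varphi_1$ is an involution that interchanges $\sum u_j$ and $\sum v_j$, and so it preserves $\inv$.

Since $\varepsilon_j=0$ between blocks, the number of descents in each of the first $k$ columns is preserved. Thus $\maj_1,\dots,\maj_k$ are preserved. Next,
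\begin{equation}\label{eq:uv}
\begin{split}
\sum_{j=1}^k(u_j+v_j)={}&\sum_{j=1}^k[a_j\ne b_j]+\sum_{j=2}^k[b_j>a_{j-1}]+\sum_{j=1}^k[a_{j+1}>b_j]\\
&-\des_k(\rA)-\des_{k+1}(\rA).
\end{split}
\end{equation}
The second and third sums on the right add up to $-\des_{k+1}(\rA)-\des_k(\rB)$ plus a number depending only on $C$. So $\sum(u_j+v_j)+\maj_k+2\maj_{k+1}$ depends only on $C$, and $\maj_{k+1}$ is preserved. Entries beyond column $k$ do not change, so the later coordinates of $\vmaj$ are preserved too.
\end{proof}

\begin{lemma}\label{lem:rest}
Applied to two adjacent rows of a larger filling, the map of Lemma~\ref{lem:two} preserves the number of inversions that they form with any third row.
\end{lemma}

\begin{proof}
Expand \eqref{eq:inv}. The contribution of $U$ above $V$ is
\[
\sum_j[U_j>V_j]+\sum_j[V_{j+1}>U_j]-
\begin{cases}\des_{|V|}(U)&\text{if }|U|\ge|V|,\\ \des_{|U|+1}(V)&\text{if }|U|<|V|,\end{cases}
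\]
where the sums run over all non-basement boxes for which the terms are defined. Let $\rG$ be a third row, of length $g$, and add its contributions with $\rA$ and with $\rB$. The two sums depend only on $\rG$ and the column sets of the pair $\rA,\rB$. The terms that count descents of $\rG$ do not change. The remaining terms add up to $\maj_{g+1}$ of the pair if $\rG$ is above it, and to $\maj_g$ of the pair if $\rG$ is below it. Both are preserved by Lemma~\ref{lem:two}.
\end{proof}

\section{Unimodality}\label{sec:unimodal}

\begin{theorem}\label{thm:unimodal}
For every composition $\alpha$, all column sets $C$ and every $m$, the polynomial $K_{\alpha,C,m}(t)$ is symmetric and unimodal about $N(C,m)/2$.
\end{theorem}

By Proposition~\ref{prop:exchange} we may take $\alpha=\lambda$. The proof has three parts. We find the polynomials $K_{\lambda,C,m}$ in a count of lattices, place these lattices in the fibers of a map from a smooth projective variety, and extract one multiplicity from the direct image.

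Fix an integer $M$ at least as large as every entry of $C$. Replacing the basement entries by $M$ changes neither $\inv$ nor $\vmaj$, and we do so in this section. Write $\circ$ for the column sets in which every entry is $M$.

\subsection{Counting lattices}

Let $\FF$ be a field with $t$ elements and $O=\FF[[z]]$. Let $e_1,\dots,e_n$ be a basis of $O^n$, and let $V_i$ be the span of $e_1,\dots,e_i$ over $\FF((z))$. A \emph{chain} in $V_r$ is a weakly decreasing family $(E^x)_{x\in\mathbb{Z}}$ of $O$-lattices in $V_r$ with $E^{x+M}=zE^x$. Inclusions and intersections of chains are taken for each $x$.

A \emph{$C$-configuration} is a sequence of chains $E_1\supseteq\dots\supseteq E_L$, with $E_j$ a chain in $V_{n_j}$, such that $E_1^1=O^n$ and $\dim E_j^x/E_j^{x+1}$ is the multiplicity of $x$ in $C_j$ for $1\le x\le M$. Its \emph{defect} is the vector $d$ with $d_j=\dim (O^n\cap V_{n_j})/E_j^1$. Let $Z_C(y)$ be the sum of $y^d=y_1^{d_1}\cdots y_L^{d_L}$ over all $C$-configurations. A $\circ$-configuration is just a nested sequence of lattices.

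\begin{lemma}\label{lem:count}
We have
\[
Z_C(y)=Z_\circ(y)\sum_{F\in\FIL(\lambda,C)}t^{D(C)-\inv(F)}\,y^{\vmaj(F)}.
\]
\end{lemma}

\begin{proof}
For a chain $E$ in $V_r$, the image of $E^x\cap V_i$ in $V_i/V_{i-1}$ is $z^{\lceil (x-p_i)/M\rceil}Oe_i$ for a unique integer $p_i$. Call $(p_1,\dots,p_r)$ the \emph{type} of $E$.

We first count the chains $E$ of type $p$ inside a given chain $E'$ of type $p'$. Suppose that $E\cap V_{i-1}$ has been chosen. Every extension to $V_i$ has the form
\[
E^x\cap V_i=(E^x\cap V_{i-1})+z^{\lceil (x-p_i)/M\rceil}O\,v,\qquad v\in e_i+V_{i-1},
\]
where $v$ is unique modulo $E^{p_i}\cap V_{i-1}$. The extension lies in $E'$ exactly when $v\in (E')^{p_i}$. Such $v$ exist if and only if $p_i\le p_i'$, and they then form a coset of $(E')^{p_i}\cap V_{i-1}$. So the number of extensions is the index of $E^{p_i}\cap V_{i-1}$ in $(E')^{p_i}\cap V_{i-1}$. Altogether, if $p_i\le p'_i$ for all $i$, the number of chains is $t$ to the power
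\begin{equation}\label{eq:index}
\sum_{h<i}\left(\Big\lceil\frac{p_i-p_h}{M}\Big\rceil-\Big\lceil\frac{p_i-p'_h}{M}\Big\rceil\right),
\end{equation}
and otherwise it is zero.

Let $E_0$ be the chain with $E_0^1=\dots=E_0^M=O^n$, of type $(M,\dots,M)$. Choose $E_1,E_2,\dots$ in turn, with $E_j$ inside $E_{j-1}\cap V_{n_j}$. Write the type of $E_j$ as
\[
p_{ij}=F(i,j)-Mw_{ij},\qquad 1\le F(i,j)\le M .
\]
The dimension conditions say that $F\in\FIL(\lambda,C)$, the condition $E_1^1=O^n$ says that $w_{i1}=0$, and the defect is $d_j=\sum_{i\le n_j}w_{ij}$. The inequality $p_{ij}\le p_{i,j-1}$ says that
\[
g_{ij}:=w_{ij}-w_{i,j-1}-[F(i,j)>F(i,j-1)]\ \geq 0 .
\]
So the possible types correspond to a filling $F$ together with arbitrary integers $g_{ij}\ge0$ for the boxes with $j\ge2$, while $g_{i1}=0$. In these terms,
\[
y^d=y^{\vmaj(F)}\prod_{(i,j)}(y_j\cdots y_{\lambda_i})^{g_{ij}}.
\]
Put $a=F(h,j-1)$, $b=F(h,j)$ and $c=F(i,j)$. In column $j$, the term of \eqref{eq:index} indexed by $h<i$ is
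\[
[c>b]-[c>a]+[b>a]+g_{hj}=[b\ne c]-I(a,b,c)+g_{hj}.
\]
The sum of all these terms is $D(C)-\inv(F)+\sum(n_j-h)g_{hj}$. Summing over the $g_{hj}$ gives
\[
Z_C(y)=\prod_{j=2}^L\prod_{h=1}^{n_j}\frac{1}{1-t^{n_j-h}y_j\cdots y_{\lambda_h}}\ \cdot\sum_{F}t^{D(C)-\inv(F)}y^{\vmaj(F)} .
\]
For $C=\circ$ the last sum is $1$, so the product is $Z_\circ(y)$.
\end{proof}

\subsection{A smooth projective variety}

We work over a fixed finite field, and let $z$ be the coordinate on $\PP^1$. Let $d\in\mathbb{N}^L$ with $d_1=0$, and put $d_0=0$. Let $Y_{C,d}$ parametrize the following data:
\begin{itemize}
\item subsheaves $\mathcal{E}_L\subseteq\dots\subseteq\mathcal{E}_1\subseteq\mathcal{E}_0=\mathcal{O}_{\PP^1}^n$, where $\mathcal{E}_j$ has rank $n_j$ and degree $-d_j$;
\item filtrations $\mathcal{E}_j|_0=\Phi_j^1\supseteq\dots\supseteq\Phi_j^{M+1}=0$ of the fibers at $z=0$, where $\dim\Phi_j^x/\Phi_j^{x+1}$ is the multiplicity of $x$ in $C_j$, such that the inclusion $\iota_j\colon\mathcal{E}_j\to\mathcal{E}_{j-1}$ maps $\Phi_j^x$ into $\Phi_{j-1}^x$.
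\end{itemize}
Here $\Phi_0^x=\mathcal{E}_0|_0$ for $x\le M$, and $\mathcal{E}_1=\mathcal{E}_0$ because $d_1=0$. The scheme $Y_{\circ,d}$ is closed in a product of Quot schemes, and $Y_{C,d}$ is closed in a product of flag bundles over $Y_{\circ,d}$. So $Y_{C,d}$ is projective. The variety $Y_{\circ,0}$ is the variety $\Fl$ of flags of subspaces of dimensions $n_1\geq\dots\geq n_L$. Its dimension is $s=\sum_j n_j(n_{j-1}-n_j)$.

\begin{lemma}\label{lem:smooth}
The scheme $Y_{C,d}$ is empty or smooth of pure dimension
\[
s+2D(C)-N(C,d).
\]
\end{lemma}

\begin{proof}
Take a geometric point. Let $\mathcal{H}(\mathcal{E}_j,\mathcal{E}_{j'})$ be the sheaf of homomorphisms whose value at $0$ respects the filtrations, and consider
\[
\partial\colon\bigoplus_{j=1}^L\mathcal{H}(\mathcal{E}_j,\mathcal{E}_j)\longrightarrow\bigoplus_{j=1}^L\mathcal{H}(\mathcal{E}_j,\mathcal{E}_{j-1}),
\qquad (f_j)\mapsto(\iota_jf_j-f_{j-1}\iota_j),
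\]
with $f_0=0$. This map is injective. Let $\mathcal{Q}$ be its cokernel.

A bundle on a curve with a filtration in one fiber lifts along any small extension of Artin rings. Its lifts differ by classes in $H^1(\mathcal{H}(\mathcal{E}_j,\mathcal{E}_j))$. The obstruction to lifting $\iota_j$ lies in $H^1(\mathcal{H}(\mathcal{E}_j,\mathcal{E}_{j-1}))$, and a change of lifts alters these obstructions through $H^1(\partial)$. Thus the obstruction space is $\operatorname{coker}H^1(\partial)=H^1(\mathcal{Q})$, and the tangent space is $H^0(\mathcal{Q})$.

Map the trivial bundle $\mathcal{E}nd(\mathcal{E}_0)$ to $\mathcal{Q}$ by $f_0\mapsto(-f_0\iota_1,0,\dots,0)$. This is surjective at the generic point of $\PP^1$. Indeed, the $\iota_j$ are injective, so for any $(g_j)$ we can solve $\iota_jf_j-f_{j-1}\iota_j=g_j$ there for $f_{L-1},\dots,f_0$ in turn, starting from $f_L=0$. So $\mathcal{Q}$ is an extension of a torsion sheaf by a quotient of a trivial bundle, and $H^1(\mathcal{Q})=0$.

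Hence $Y_{C,d}$ is smooth of dimension $\chi(\mathcal{Q})$. The filtration conditions have total codimension $P(C)$ in the target of $\partial$, and $D(C)$ in its source. By Riemann--Roch,
\[
\chi(\mathcal{Q})=\sum_{j=1}^L\bigl(n_jn_{j-1}+n_{j-1}d_j-n_jd_{j-1}-n_j^2\bigr)-P(C)+D(C).
\]
By \eqref{eq:N}, this is the stated number.
\end{proof}

Let
\[
X_d=\prod_{j=1}^L\PP\Bigl(H^0\bigl(\PP^1,\textstyle\bigwedge^{n_j}\mathcal{E}_0\otimes\mathcal{O}(d_j)\bigr)\Bigr).
\]
Taking top exterior powers of the inclusions $\mathcal{E}_j\subseteq\mathcal{E}_0$ gives a projective morphism $\pi_{C,d}\colon Y_{C,d}\to X_d$. For $m\le d$, multiplying the $j$th factor by $z^{m_j}$ gives a closed embedding $i_m\colon X_{d-m}\to X_d$. Let $\kappa_{m,r}$ be the coefficient of $t^{D(C)-r}$ in $K_{\lambda,C,m}(t)$.

\begin{lemma}\label{lem:fiber}
For every finite extension $\FF$ of the ground field and every $\xi\in X_d(\FF)$,
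\[
\#\pi_{C,d}^{-1}(\xi)(\FF)=\sum_{m\le d}\sum_r\kappa_{m,r}\,|\FF|^r\cdot\#(i_m\pi_{\circ,d-m})^{-1}(\xi)(\FF).
\]
\end{lemma}

\begin{proof}
Both sides vanish unless the $\xi_j$ are the Pl\"ucker vectors of a flag $W_L\subseteq\dots\subseteq W_1$ in $\FF(z)^n$, so assume that they are. Then $\mathcal{E}_j$ has Pl\"ucker vector $\xi_j$ exactly when its generic fiber is $W_j$ and, at each closed point of $\PP^1$, its colength in its saturation is the order of vanishing of $\xi_j$.

Such subsheaves are chosen independently at each closed point. The number of choices away from $0$ does not depend on $C$, and it does not change when the $\xi_j$ are divided by powers of $z$.

At $0$, choose a basis of $O^n$ for which $W_j$ spans $V_{n_j}$. Replace each $\Phi_j^x$ by its preimage in the completed stalk of $\mathcal{E}_j$. This identifies the choices at $0$ with the $C$-configurations of defect $o$, where $o_j$ is the order of $\xi_j$ at $0$. In the same way, the choices at $0$ for $i_m\pi_{\circ,d-m}$ are the $\circ$-configurations of defect $o-m$. Now compare the coefficients of $y^o$ in Lemma~\ref{lem:count}.
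\end{proof}

\subsection{The multiplicity}

We use three standard facts about $\Ql$-sheaves on varieties over a finite field. In the last two, $\pi\colon Y\to X$ is projective, $Y$ is smooth of pure dimension $e$, and $\mathcal{A}=R\pi_*\Ql$.
\begin{enumerate}
\item[(G1)] A class in the Grothendieck group of constructible complexes is determined by its traces of Frobenius at all points over all finite extensions \cite[Th\'eor\`eme 1.1.2]{Lau87}.
\item[(G2)] The perverse cohomology sheaf $\pH^i(\mathcal{A})$ is pure of weight $i$ \cite[5.1.14 and 5.4.1]{BBD}.
\item[(G3)] If $\eta$ is the class of a relatively ample line bundle, then $\eta^a\colon\pH^{e-a}(\mathcal{A})\to\pH^{e+a}(\mathcal{A})(a)$ is an isomorphism for all $a\ge0$ \cite[5.4.10]{BBD}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
We prove the theorem for $K_{\lambda,C,d}$, where we may assume $d_1=0$. Put $\mathcal{A}_{C,d}=R(\pi_{C,d})_*\Ql$. Its trace of Frobenius at $\xi$ is the number of rational points in the fiber. By Lemma~\ref{lem:fiber} and (G1),
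\begin{equation}\label{eq:K0}
[\mathcal{A}_{C,d}]=\sum_{m\le d}\sum_r\kappa_{m,r}\,\bigl[(i_m)_*\mathcal{A}_{\circ,d-m}(-r)\bigr]
\end{equation}
in the Grothendieck group of $X_d$.

The map $\pi_{\circ,0}$ is the Pl\"ucker embedding of $\Fl$ in $X_0$. Let $S_d=i_d(\Fl)\subseteq X_d$, and let $\mathcal{P}=\Ql[s]$ be the constant simple perverse sheaf on $S_d$, over the algebraic closure. The Grothendieck group is free on the simple perverse sheaves, so we can define a homomorphism $\mu$ from it to $\mathbb{Z}[v^{\pm1}]$ as follows. A simple perverse sheaf that is pure of weight $w$ goes to $v^w$ times the multiplicity of $\mathcal{P}$ in its base change to the algebraic closure. Any other simple perverse sheaf goes to $0$. The twist $(-r)$ multiplies $\mu$ by $v^{2r}$.

Let $h_i$ be the multiplicity of $\mathcal{P}$ in the base change of $\pH^i(\mathcal{A}_{C,d})$. By Lemma~\ref{lem:smooth} and (G2), $\mu$ sends the left side of \eqref{eq:K0} to $\sum_i h_i(-v)^i$. On the right, $(i_d)_*\mathcal{A}_{\circ,0}$ is the constant sheaf on $S_d$, which is sent to $(-v)^s$.

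We claim that the terms with $m\ne d$ are sent to $0$. Put $d'=d-m\ne0$. Since $i_m$ is a closed embedding with $i_m(S_{d'})=S_d$, it is enough to show that no simple constituent of $\mathcal{A}_{\circ,d'}$, over the algebraic closure, has support $S_{d'}$. The translations $z\mapsto z+a$ act on $Y_{\circ,d'}$ and $X_{d'}$, and commute with $\pi_{\circ,d'}$. They therefore permute the finitely many supports of the constituents. But $S_{d'}$ has infinitely many translates, because some $d'_j$ is positive and the $j$th coordinate of each point of $S_{d'}$ then vanishes at $z=0$ and nowhere else. This proves the claim.

Applying $\mu$ to \eqref{eq:K0} now gives
\[
\sum_i h_i(-v)^i=(-v)^s\sum_r\kappa_{d,r}v^{2r},\qquad\text{so}\qquad \kappa_{d,r}=h_{s+2r}.
\]
Let $e=s+2D(C)-N(C,d)$, the dimension in Lemma~\ref{lem:smooth}. By (G3), we have $h_{e-a}=h_{e+a}$. Also, $\eta$ is injective on $\pH^i(\mathcal{A}_{C,d})$ for $i<e$, so $h_i\le h_{i+2}$ in that range. Hence $\sum_r\kappa_{d,r}t^r$ is symmetric and unimodal about $(e-s)/2=D(C)-N(C,d)/2$. This polynomial is $t^{D(C)}K_{\lambda,C,d}(t^{-1})$, and the theorem follows.
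\end{proof}

\section{Actions of the symmetric group}\label{sec:action}

Consider all fillings of all rearrangements of $\lambda$. An action of $S_n$ on this set is \emph{admissible} if each $w$ sends fillings of $\alpha$ to fillings of $w\alpha$ and preserves the column sets, $\maj$ and $\inv$. The \emph{reach} of $s_i$ at $F$ is the size of the smallest interval that contains $i$, $i+1$ and the index of every row in which $F$ and $s_iF$ differ. On inversion-free fillings, the maps of \cite{AS} give such an action with reach $2$.

\begin{theorem}\label{thm:action}
Suppose that $\lambda$ has $\rho$ different parts.
\begin{enumerate}
\item[(a)] There is an admissible action that preserves $\vmaj$, in which $s_i$ changes only rows $1,\dots,i+1$.
\item[(b)] If $\rho\le2$, there is such an action in which the reach is always $2$.
\item[(c)] If $\rho\ge3$, then in every admissible action some $s_i$ has reach at least $\rho$ at some filling $F$ with $\inv(F)=1$.
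\end{enumerate}
\end{theorem}

Parts (a) and (b) follow quickly from Proposition~\ref{prop:exchange}. For (c) we need the following product formula; compare \cite{LN} and \cite[Section 2]{JL}.

\begin{lemma}\label{lem:product}
The sum of $t^{\inv(F)}$ over $\FIL(\alpha,C)$ is the product, over $j$, of the $t$-multinomial coefficients given by the multiplicities in $C_j$. In particular, if $C_j$ contains $\nu_j$ different values, exactly $\sum_j(\nu_j-1)$ of these fillings have one inversion.
\end{lemma}

\begin{proof}
We may take $\alpha=\lambda$. Fill the columns from left to right, each from top to bottom. For fixed $a$, we have $I(a,b,c)=1$ exactly when $c$ strictly precedes $b$ in the following order: first the values greater than $a$, increasing, and then the other values, increasing. Placing $b$ to the right of $a$ thus creates one inversion for each unused entry of the column that precedes $b$. This is the usual recurrence for $t$-multinomial coefficients, which holds for any ordering of the values.
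\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
\textbf{Part (a).} For $r=2,\dots,n$ in turn, use the maps $\varphi_i$ to move row $r$ up past all strictly shorter rows. This defines a bijection $\Sigma_\alpha$ from fillings of $\alpha$ to fillings of $\lambda$. Setting $wF=\Sigma_{w\alpha}^{-1}\Sigma_\alpha F$ gives an admissible action that preserves $\vmaj$. The shapes $\alpha$ and $s_i\alpha$ agree once their first $i+1$ rows are sorted. So the later steps of $\Sigma_\alpha$ and $\Sigma_{s_i\alpha}$ cancel, and $s_i$ changes only rows $1,\dots,i+1$.

\medskip\noindent
\textbf{Part (b).} Let $s_i$ act as $\varphi_i$ if $\alpha_i\ne\alpha_{i+1}$, and as the identity otherwise. These maps are involutions, and they commute when they act on disjoint rows. For the braid relation, consider three consecutive rows. If their lengths are equal, there is nothing to check. For lengths $(k,k,k')$, both $s_is_{i+1}s_i$ and $s_{i+1}s_is_{i+1}$ act as $\varphi_i\varphi_{i+1}$. For $(k',k,k)$ both act as $\varphi_{i+1}\varphi_i$, and for $(k,k',k)$ both act as the identity.

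\medskip\noindent
\textbf{Part (c).} Let $k'>k>l$ be the three largest different parts. Choose rows $\rA,\rB,\rC$ of lengths $k',k,l$. Let $\rG$ be the list of all rows shorter than $l$, so that $\rG$ has at least $\rho-3$ rows. We use only the following orders of the rows. The remaining rows of lengths $k'$ and $k$ are at the top. The remaining rows of length $l$ are at the bottom. Between them lies a \emph{window} formed by $\rA,\rB,\rC$ and $\rG$.

\emph{The fillings.} Put $6$ in every box left of column $l$, and $1$ in every box right of column $l+1$. In columns $l$ and $l+1$, the rows above the window contain $2,3$. The rows below the window contain $6$ in column $l$. The rows $\rA,\rB,\rC$ contain $a_1a_2$, $b_1b_2$ and $c_1$ in these columns, as given in the left part of this table.
\[
\begin{array}{c|ccc|cccccc}
 &a_1a_2&b_1b_2&c_1&\rA\rB&\rB\rA&\rA\rC&\rC\rA&\rB\rC&\rC\rB\\\hline
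F_1&45&63&2&0&0&1&0&1&1\\
F_2&25&63&4&1&0&0&1&1&0\\
F_3&25&43&6&1&1&0&0&0&1\\
F_4&23&65&4&0&1&0&0&1&1\\\hline
F_5&45&23&6&1& &0& &0&
\end{array}
\]
All five fillings have the same column sets $C$. The first four have the same major index, and that of $F_5$ is larger by $k-l$.

Only pairs among $\rA,\rB,\rC$ contribute inversions. Indeed, by \eqref{eq:toggle}, a term $I(a,b,c)$ of \eqref{eq:inv} vanishes unless $c$ lies in column $l$ or $l+1$. This disposes of $\rG$. A row below the window gives terms $I(a,b,6)=0$, where $a\in\{6,\infty\}$. A row above the window gives terms of the forms
\begin{gather*}
I(a,2,c)\ \text{ with } a\in\{6,\infty\},\ 2\le c\le 6,\qquad I(2,3,c),\\
I(a,b,2)\ \text{ with } 2\le a<b,\qquad I(a,1,3)\ \text{ with } a\ge3,
\end{gather*}
and all of these vanish.

The right part of the table lists the contribution of each pair, with the upper row written first. The six columns are computed from
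\begin{align*}
\rA\rB&=[a_1>b_1]+I(a_1,a_2,b_2),& \rA\rC&=[a_1>c_1],& \rB\rC&=[b_1>c_1],\\
\rB\rA&=I(a_1,a_2,b_1)+I(a_2,1,b_2),& \rC\rA&=I(a_1,a_2,c_1),& \rC\rB&=I(b_1,b_2,c_1).
\end{align*}

\emph{A class with two elements.} By Lemma~\ref{lem:product}, exactly three fillings in $\FIL(\alpha,C)$ have one inversion. When the three rows are in the order $\rA\rB\rC$, these are $F_3,F_4,F_5$. By Proposition~\ref{prop:exchange}, for every $\alpha$ exactly two fillings in $\FIL(\alpha,C)$ have one inversion and major index $\maj(F_1)$. The table identifies them for each relative order of $\rA,\rB,\rC$:
\begin{equation}\label{eq:loop}
\begin{array}{ccccccc}
\rA\rB\rC&\rB\rA\rC&\rB\rC\rA&\rC\rB\rA&\rC\rA\rB&\rA\rC\rB&\rA\rB\rC\\\hline
F_3&F_3&F_3&F_2&F_4&F_4&F_4\\
F_4&F_2&F_1&F_1&F_1&F_2&F_3
\end{array}
\end{equation}
Two facts can be read off from the entries. First, the two fillings in any column of \eqref{eq:loop} differ in both the highest and the lowest of the rows $\rA,\rB,\rC$. Second, neighboring fillings in a line of \eqref{eq:loop} agree in the one of these rows that is not being exchanged.

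\emph{A loop.} Rearrange the window by adjacent transpositions as follows:
\begin{multline*}
\rA\rB\rG\rC\to\rB\rA\rG\rC\leadsto\rB\rG\rA\rC\to\rB\rG\rC\rA\leadsto\rB\rC\rG\rA\to\rC\rB\rG\rA\leadsto\rC\rG\rB\rA\\
\to\rC\rG\rA\rB\leadsto\rC\rA\rG\rB\to\rA\rC\rG\rB\leadsto\rA\rG\rC\rB\to\rA\rG\rB\rC\leadsto\rA\rB\rG\rC .
\end{multline*}
Here $\leadsto$ moves one row through $\rG$, one step at a time. Every row returns to its place, so the product of these transpositions is the identity of $S_n$. At every stage, both end rows of the window are among $\rA,\rB,\rC$.

Suppose that an admissible action has reach less than $\rho$ at every filling with one inversion. The window has at least $\rho$ rows, so each step leaves at least one of its end rows unmoved and unchanged. By the first fact, that row determines the image within the class of two fillings. So the steps in $\leadsto$ send each $F_h$ to $F_h$, and by the second fact the steps $\to$ follow the lines of \eqref{eq:loop}. The identity of $S_n$ then sends $F_3$ to $F_4$, which is a contradiction.
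\end{proof}

\section{Applications}\label{sec:applications}\label{sec:app}

For staircases, Theorem~\ref{thm:unimodal} holds with the ordinary major index.

\begin{corollary}
Suppose that the column heights of $\lambda$ are $kL,k(L-1),\dots,k$ for some $k\geq 1$. Then for all $\alpha$, $C$ and $d$, the distribution of $\inv$ on the fillings in $\FIL(\alpha,C)$ with major index $d$ is symmetric and unimodal about $(D(C)+P(C))/2-kd$.
\end{corollary}

\begin{proof}
Here $n_{j-1}-n_{j+1}=2k$ for $2\le j\le L$. So all $K_{\alpha,C,m}$ with $m_1+\dots+m_L=d$ have the same center, and we may add them.
\end{proof}

\begin{remark}
For general shapes, $\vmaj$ cannot be replaced by $\maj$. Take $\lambda=(6,6)$ and $C_j=\{j,j+10\}$. Each column after the first has either two descents and no inversion, or one descent and one inversion. Therefore
\[
\sum_{F\in\FIL(\lambda,C)}q^{\maj(F)}t^{\inv(F)}=q^{15}(1+t)\prod_{w=1}^5(q^w+t).
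\]
The coefficient of $q^{20}$ is $2t^3+3t^4+t^5$, which is not symmetric.
\end{remark}

Now let $\lambda$ have distinct parts. The statistic $\quinv(F)$ of \cite{AMM} is then equal to $\inv(F^{\mathrm{rev}})$, where $F^{\mathrm{rev}}$ lists the rows of $F$ in reverse order.

\begin{corollary}\label{cor:quinv}
If $\lambda$ has distinct parts, then every $F\in\FIL(\lambda,C)$ satisfies
\[
\inv(F)+\quinv(F)=N(C,\vmaj(F)).
\]
Hence $(\inv,\quinv,\vmaj)$ and $(\quinv,\inv,\vmaj)$ are equidistributed on $\FIL(\lambda,C)$.
\end{corollary}

\begin{proof}
Let $m=\vmaj(F)$ and $m_{L+1}=0$, and add \eqref{eq:uv} over all pairs of rows. The left sides give $\inv(F)+\quinv(F)$. The three sums on the right give $D(C)+P(C)$ minus the total number of descents of $F$. For a fixed shorter row $\rB$ of length $k$, the last two terms add up to $-(m_k-\des_k(\rB))-m_{k+1}$. This expression is $0$ for the longest row, so we may sum it over all rows. The descents cancel, leaving
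\[
D(C)+P(C)-\sum_{i=1}^n(m_{\lambda_i}+m_{\lambda_i+1})=N(C,m).
\]
The second claim now follows from the symmetry in Theorem~\ref{thm:unimodal}. Explicitly, with the action of Theorem~\ref{thm:action}(a), the bijection $F\mapsto w_0F^{\mathrm{rev}}$ interchanges $\inv$ and $\quinv$.
\end{proof}

We end with what is not proved here. The inequalities in Theorem~\ref{thm:unimodal} come from geometry, and we have no injections between fillings that explain them. When $\lambda$ has repeated parts and $\rho\ge3$, Theorem~\ref{thm:action} only places the least possible maximal reach between $\rho$ and $n$. Finally, our results concern the big basement; for finite basements we add nothing to \cite{DM}.

\end{document}
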